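\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}
\def\Qb{\overline{\mathbb Q}}\def\cO{{\mathcal O}}\def\sL{{\mathscr L}}
\def\p{{\mathfrak p}}\def\f{{\mathfrak f}}\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}\def\fB{{\mathfrak B}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\BSD}{BSD}
\DeclareMathOperator{\per}{per}\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\chr}{char}
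\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

\begin{document}

\title[An exact BSD-type formula]{An exact BSD-type formula for Artin twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (11G05, 11G15, 11R23)}

\begin{abstract}
The equivariant Birch--Swinnerton-Dyer conjecture predicts the leading term of an Artin twist of an elliptic curve only up to a unit of the coefficient field. Dokchitser, Evans and Wiersema showed that the usual invariants do not see this unit, and asked for a formula that does. We give one, for all Artin twists and all ranks, and deduce it from Kato's conjecture on zeta elements. For Dirichlet twists of central values, the Bloch--Kato conjecture for modular forms is enough. For curves with complex multiplication we prove unconditionally that these values, units included, are $p$-adic limits of numbers read off from Tate--Shafarevich groups and local terms. This remains true after discarding any finite set of primary components.
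\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Birch--Swinnerton-Dyer formula is exact because an ideal of $\Z$ has a preferred generator. When an elliptic curve $E/\Q$ is twisted by an Artin representation $\rho$, orders of groups have to be replaced by Fitting ideals in a ring that usually has infinitely many units, and this feature is lost. In this article we recover it. The idea is that far from the centre of the critical strip the relevant ideals do have preferred generators, and that congruences carry these generators back to the centre.

\subsection{The unit problem}

Following Dokchitser, Evans and Wiersema \cite[Def.~12]{DEW}, put
$$
 \sL(E,\rho)=c(E,\rho)\,L^*(E,\rho,1),\qquad
 c(E,\rho)=\frac{\sqrt{\f_\rho}}{\Omega_+(E)^{d^+(\rho)}\,|\Omega_-(E)|^{d^-(\rho)}\,w_\rho},
$$
where $L^*$ denotes the leading Taylor coefficient. Problem~2 of \cite{DEW} asks for an arithmetic quantity $\BSD(E,\rho)$ that equals $\sL(E,\rho)$. The difficulty is shown by the curves 307a1 and 307c1 and a character $\chi$ of order 5 and conductor 11. The Mordell--Weil groups, the (analytic) Tate--Shafarevich groups and the Tamagawa numbers are all trivial, and yet the two values of $\sL(E,\chi)$ differ by a unit of infinite order \cite[Ex.~3]{DEW}.

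Later work has clarified almost everything except this unit. Burns and Macias Castillo \cite[\S7.2]{BMC} derive a formula for the \emph{ideal} generated by $\sL(E,\rho)$ from the equivariant Tamagawa number conjecture, and Maistret and Shukla \cite{MS} test the predicted factorisation numerically. For CM abelian varieties over their imaginary quadratic field, Burungale and Flach \cite{BF} prove such an equality of ideals in analytic rank zero. Angdinata \cite{Ang} separates the examples of \cite{DEW} by a congruence, which is decisive for cubic characters, where the unit group is finite. Quadratic characters fall under the classical formula, proved in analytic rank at most one in the preprint \cite{OAI}.

\subsection{An exact formula}

To a motive $M$ with coefficients in a number field $L$, Bloch--Kato and Fontaine--Perrin-Riou attach an $\cO_L$-lattice $\fB(M)\subset L\otimes\C$ of rank one. It is the analogue of
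$$
 \text{period}\times\text{regulator}\times|\sha|\times\text{Tamagawa numbers}\,/\,\text{torsion}.
$$
We write $\beta(M)$ for the point of this lattice that is nearest to $1$.

Let $M_n=h^1(E)(n)\otimes\rho$. Modulo any fixed power of a prime $p$, the Galois representations of $M_{1+m!}$ and $M_1$ agree for large $m$, and hence so do their lattices. We define
$$
 \BSD(E,\rho)=c(E,\rho)\cdot\lim_{m\to\infty}\beta(M_{1+m!}),
$$
the limit being a $p$-adic one; see Definition \ref{def:bsd}. No $L$-function enters this definition.

\begin{theorem}[see Theorem \ref{thm:general}]\label{intro:general}
Assume Kato's conjecture on zeta elements (Conjecture \ref{conj:kato}) for the motives $M_n$. Then, for every $E/\Q$, every Artin representation $\rho$ and every order of vanishing, $\BSD(E,\rho)$ is defined and
$$
 \sL(E,\rho)=\BSD(E,\rho).
$$
\end{theorem}

\subsection{Formulae in terms of finite groups}

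The lattices $\fB(M_n)$ involve higher $K$-groups. If one raises the weight instead of the Tate twist, only periods and finite groups appear, and the required congruences are theorems. Let $p\ge5$ be a good ordinary prime for $E$, with unit root $\alpha$, and let $g_k$ be the newform of weight $k$ in the Hida family of $E$. Write $\beta(g_k,\chi)$ for the nearest point attached to the twist of $g_k$ by $\chi$ at $s=k-1$.

\begin{theorem}[see Theorem \ref{thm:hida}]\label{intro:hida}
Let $\chi,\varepsilon$ be primitive Dirichlet characters of the same parity and of conductor prime to $p\f_E$, with $L(E,\varepsilon,1)\ne0$. Assume the Bloch--Kato conjecture for the twists of the $g_k$ by $\chi$ and $\varepsilon$ at $s=k-1$. Then
$$
 \sL(E,\varepsilon)\cdot\frac{\alpha-\varepsilon(p)}{\alpha-\chi(p)}\cdot
 \lim_{\substack{k=2+m!\\ m\to\infty}}\frac{\tau(\chi)\,\beta(g_k,\chi)}{\tau(\varepsilon)\,\beta(g_k,\varepsilon)}
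$$
equals $\sL(E,\chi)$ if $L(E,\chi,1)\ne0$, and is $0$ otherwise.
\end{theorem}

The hypothesis is an equality of lattices, while the conclusion is an equality of numbers. For curves with complex multiplication we need no hypothesis, and we can manage with much less data.

\begin{theorem}[see Theorem \ref{thm:cm}]\label{intro:cm}
Let $E/\Q$ have complex multiplication by $\cO_K$, with Hecke character $\psi$ and period lattice $\Omega\cO_K$. Let $\chi$ be a character of $G_K$ of finite order, $\xi$ a non-zero resolvent for $\chi$, and $S$ any sufficiently large finite set of primes. For $r>1$ with $r\equiv1\bmod12$, let $\fb_r$ be the product, away from $S$, of the Fitting ideal of $\sha(\psi^r\chi)$ and the Tamagawa factors of $\psi^r\chi$.

For large $r$, among the generators $b$ of $\fb_r$ with $|\Omega^r\xi\, b-1|\le2^{-r/3}$ there is a unique one of least height, say $b_r$. For every prime $\p$ of $K$ above a split prime $p\notin S$,
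$$
 \frac{L(\overline{\psi\chi},1)}{\Omega\,\xi}
 =\Bigl(1-\frac{\psi\chi(\p)}{p}\Bigr)^{-1}\lim_{\substack{r=1+m!\\ m\to\infty}}(r-1)!\,b_r ,
$$
the limit being $\p$-adic.
\end{theorem}

This gives $L(E,\rho,1)$ for every Dirichlet character $\rho$, and for every $\rho$ induced from a character of $K$ (Corollary \ref{cor:artin}). As $S$ can be enlarged at will, no individual prime is needed: the contribution of any finite set of primes is dictated by the others. This is a counterpart of the interplay between primary components of $\sha$ found in \cite{DEW}.

\subsection{The need for the extra data}

One may wonder whether the ideals, together with all the congruences between different twists, already determine the unit. The answer is as follows.

\begin{theorem}[see Theorem \ref{thm:units}]\label{intro:units}
Consider the ways of multiplying the values $L^*(E,\rho,n)$ by units while preserving all congruences between them.
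\begin{enumerate}
\item If only $n=1$ is used, then the value at any Dirichlet character of prime order $q\ge5$ can be changed by a unit of infinite order.
\item If all $n\ge1$ are used, then the values at Dirichlet characters can be changed only by two global signs.
\item Even if all $n\ge1$ are used, values at non-abelian $\rho$ can be changed by units of infinite order.
\end{enumerate}
\end{theorem}

Thus congruences at the centre do not suffice, and for general $\rho$ it does not suffice to add the Tate twists without an archimedean normalisation.

\begin{remark}
The ingredients are not new. Moving zeta elements from one twist to another is Kato's principle; see \cite{FK} and, especially, Huber--Kings \cite{HK}. Identifying a special value exactly from the size of its Euler product goes back at least to Chowla and Hartung's formula for Bernoulli numbers \cite{CH}. Our contribution is to combine them into a choice of generator, to show that finitely many primes can be ignored in doing so, and to prove Theorem \ref{intro:units}.

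We should also say what is not achieved. For curves without complex multiplication our formulae are conditional. Only Theorem \ref{intro:general} treats leading terms in positive rank. Finally, we do not solve Problem~9 of \cite{DEW}, which asks for a justification of their Conjecture~4 that avoids the Birch--Swinnerton-Dyer conjecture.
\end{remark}

\subsection{Layout}

In \S\ref{s:far} we define $\BSD(E,\rho)$ and prove Theorems \ref{intro:general} and \ref{intro:hida}. In \S\ref{s:cm} we prove Theorem \ref{intro:cm}, using the main conjecture for $K$, Kato's reciprocity law and Baker's theorem. In \S\ref{s:units} we prove Theorem \ref{intro:units}. Each section can be read on its own, and the last two use no conjectures.

\subsection{Notation}

All number fields lie in $\Qb\subset\C$. We use the following notation throughout.

\smallskip
\begin{tabular}{ll}
$\f_E,\ \f_\rho$ & the conductors of $E$ and of $\rho$.\\
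$\Omega_\pm(E)$ & the real and imaginary periods of $E$, as in \cite{DEW}.\\
$w_\rho$ & the Artin root number of $\rho$.\\
$d^\pm(\rho)$ & the multiplicity of $\pm1$ for complex conjugation on $\rho$.\\
$\tau(\chi)$ & the Gauss sum of a primitive Dirichlet character $\chi$.\\
$\kappa$ & the $p$-adic cyclotomic character.\\
$h(x)$ & the absolute logarithmic height of $x\in\Qb$.\\
$\|\cdot\|$ & the supremum norm on $L\otimes\C=\prod_{\sigma:L\to\C}\C$.
\end{tabular}
\smallskip

As in \cite{DEW}, Euler factors are formed with the geometric Frobenius. So if $g=\sum a_nq^n$ is a newform and $\chi$ has conductor prime to its level, then $L(g,\chi,s)=\sum\bar\chi(n)a_nn^{-s}$. With this convention $c(E,\chi)/\tau(\chi)$ depends only on $E$ and $\chi(-1)$.

\section{Artin twists far from the centre}\label{s:far}

\subsection{Bloch--Kato lattices}

We recall the formalism of \cite{BK}, \cite{FPR} and \cite[\S2]{FK}. Let $M$ be a motive over $\Q$ with coefficients in $L$. Its \emph{fundamental line} $\Delta(M)$ is a one-dimensional $L$-vector space, built from the motivic, Betti and de Rham cohomology of $M$. Periods, regulators and heights define an injective $L$-linear map
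$$
 \per:\Delta(M)\longrightarrow L\otimes\C .
$$
For a prime $p$, let $T$ be a Galois-stable $\cO_L\otimes\Z_p$-lattice in the $p$-adic realisation. Let $\Sigma$ be a finite set of primes containing $p$ and the bad primes, and put
$$
 \Delta(T)=\Det^{-1}R\Gamma_c(\Z[1/\Sigma],T).
$$
This construction commutes with reduction modulo $p^a$. There is a comparison isomorphism $\Delta(M)\otimes\Q_p\simeq\Delta(T)\otimes\Q_p$. We let $\Delta_\cO(M)\subset\Delta(M)$ be the set of elements that land in $\Delta(T)$ for every $p$, and define
$$
 \fB(M)=\per(\Delta_\cO(M)).
$$

In general these constructions rest on finiteness conjectures, such as the finiteness of $\sha$. As is customary, we count these as part of the following conjecture, along with the continuation of $L(M,s)$ to $s=0$.

\begin{conjecture}[Bloch--Kato, Fontaine--Perrin-Riou]\label{conj:bk}
There is an element $z(M)\in\Delta(M)$ which is a basis of $\Delta(T)$ for every $p$, and satisfies $\per z(M)=L^*(M,0)$. In particular, $\fB(M)=\cO_L\cdot L^*(M,0)$.
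\end{conjecture}

Now let $\rho$ be realised over $L$, and let $M_n=h^1(E)(n)\otimes\rho$, with $p$-adic lattice $T(n)$. The components of $L(M_n,s)$ are the functions $L(E,\rho^\sigma,s+n)$. Let $p$ be odd. If $n\equiv1\bmod(p-1)p^{a-1}$, then $T(n)/p^a=T(1)/p^a$, and so
\begin{equation}\label{eq:transport}
 \Delta(T(n))/p^a=\Delta(T(1))/p^a .
\end{equation}

\begin{conjecture}[Kato]\label{conj:kato}
Conjecture \ref{conj:bk} holds for $M_n$ for all $n\ge1$, and \eqref{eq:transport} identifies $z(M_n)$ with $z(M_1)$ modulo $p^a$.
\end{conjecture}

This is the part that we need of \cite[Conj.~2.3.2]{FK}, according to which zeta elements are compatible with changing the ring of coefficients.

\subsection{Nearest points}

\begin{definition}
If $\fB(M)$ has a unique point that minimises $\|x-1\|$, we denote it by $\beta(M)$.
\end{definition}

\begin{lemma}\label{lem:nearest}
If $x\in L\otimes\C$ and $\|x-1\|<\frac13$, then $x$ is the unique point of $\cO_L\cdot x$ nearest to $1$.
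\end{lemma}

\begin{proof}
Let $y\in\cO_L$ with $y\ne1$. The norm of $y-1$ is a non-zero integer, so $|\sigma(y)-1|\ge1$ for some $\sigma$. Then
$$
 |x_\sigma\sigma(y)-1|\ \ge\ |x_\sigma|\,|\sigma(y)-1|-|x_\sigma-1|\ >\ \tfrac23-\tfrac13=\tfrac13 .\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:far}
If $n\ge5+\log_2\dim\rho$ and Conjecture \ref{conj:bk} holds for $M_n$, then $\beta(M_n)=L(M_n,0)$.
\end{corollary}

\begin{proof}
Put $d=\dim\rho$ and $t=n-\frac12$. The Euler factor of $L(E,\rho^\sigma,s)$ at $\ell$ is a product of at most $2d$ terms $(1-\gamma\ell^{-s})^{-1}$ with $|\gamma|\le\sqrt\ell$. Since $\zeta(t)\le1+2^{1-t}$ for $t\ge3$, we get
$$
 \|L(M_n,0)-1\|\le\zeta(t)^{2d}-1\le\exp(2^{2-t}d)-1\le\exp(2^{-5/2})-1<\tfrac13 .
$$
Now apply Lemma \ref{lem:nearest}.
\end{proof}

\begin{remark}
The same estimate gives a prediction that does not mention $L$-functions: the lattices $\fB(M_n)$ tend to $\cO_L$ as $n\to\infty$. The point $\beta(M_n)$ is the one that tends to $1\in\cO_L$.
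\end{remark}

\subsection{Passing to the centre}

\begin{definition}\label{def:bsd}
Fix an odd prime $p$, and let $y_m\in\Delta_\cO(M_{1+m!})$ be the element with $\per y_m=\beta(M_{1+m!})$. For each $a$ and all large $m$, view $y_m$ in $\Delta(T(1))/p^a$ by means of \eqref{eq:transport}. Suppose that there is a $y\in\Delta_\cO(M_1)$, necessarily unique, such that for every $a$ we have $y_m\equiv y\bmod p^a$ for all large $m$. Then we set
$$
 \BSD(E,\rho)=c(E,\rho)\cdot\per y,
$$
taking the component of $\per y$ at the given embedding $L\subset\C$.
\end{definition}

\begin{theorem}\label{thm:general}
If Conjecture \ref{conj:kato} holds, then $\BSD(E,\rho)$ is defined, does not depend on $p$, and equals $\sL(E,\rho)$.
\end{theorem}

\begin{proof}
As $\per$ is injective, Corollary \ref{cor:far} shows that $y_m=z(M_{1+m!})$ for large $m$. Once $(p-1)p^{a-1}$ divides $m!$, this element is congruent to $z(M_1)$ modulo $p^a$. Hence $y=z(M_1)$, and the given component of $\per y$ is $L^*(E,\rho,1)$.
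\end{proof}

\subsection{Hida families}

Let $p\ge5$ be a prime of good ordinary reduction for $E$, and fix an embedding $\Qb\to\Qb_p$. Let $U$ be a small neighbourhood of $2$ in $\Z_p$. For integers $k\ge2$ in $U$ with $k\equiv2\bmod p-1$, Hida theory provides ordinary newforms $g_k$ of weight $k$ on $\Gamma_0(\f_E)$, with $g_2$ attached to $E$. Their unit roots $\alpha_k$ vary continuously, and we write $\alpha=\alpha_2$.

We use the two-variable $p$-adic $L$-function of Mazur--Kitagawa \cite{Kit} and Greenberg--Stevens \cite[\S5]{GS} in the following form. There are periods $\Omega_k^\pm\in\C^\times$ and constants $C_k^\pm\in\Qb_p$, with $C_2^\pm\ne0$, that have this property. For every primitive character $\chi$ of conductor $f$ prime to $p\f_E$, there is a continuous function $L_p(\chi;k,s)$ on $U\times\Z_p$ such that
\begin{multline}\label{eq:interp}
 L_p(\chi;k,j)=C_k^\pm\Bigl(1-\frac{\bar\chi(p)p^{k-1-j}}{\alpha_k}\Bigr)\Bigl(1-\frac{\chi(p)p^{j-1}}{\alpha_k}\Bigr)\\
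 \times\frac{(j-1)!\,f^{j-1}\,\tau(\chi)\,L(g_k,\chi,j)}{(2\pi i)^{j-1}\,\Omega_k^\pm}
\end{multline}
for $k$ as above and $1\le j\le k-1$ with $j\equiv1\bmod p-1$. Here $\pm=\chi(-1)$, and the last fraction is an algebraic number.

Let $M(g_k,\chi)$ be the motive whose $L$-function is $L(g_k,\chi,s+k-1)$, with coefficients in the field generated by $g_k$ and $\chi$. It is critical, so its lattice involves no regulator. Let $\beta(g_k,\chi)\in\C$ be the component of $\beta(M(g_k,\chi))$ at the given embedding.

\begin{theorem}\label{thm:hida}
Let $\chi,\varepsilon$ be primitive Dirichlet characters of the same parity and of conductor prime to $p\f_E$, with $L(E,\varepsilon,1)\ne0$. Suppose that Conjecture \ref{conj:bk} holds for $M(g_k,\chi)$ and $M(g_k,\varepsilon)$ whenever $k=2+m!$ and $m$ is large. Then, in $\Qb_p$,
$$
 \lim_{m\to\infty}\frac{\tau(\chi)\,\beta(g_k,\chi)}{\tau(\varepsilon)\,\beta(g_k,\varepsilon)}
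 =\frac{\alpha-\chi(p)}{\alpha-\varepsilon(p)}\cdot\frac{\tau(\chi)\,L(E,\chi,1)}{\tau(\varepsilon)\,L(E,\varepsilon,1)} .
$$
\end{theorem}

\begin{proof}
By Deligne's bound, every component of $L(M(g_k,\chi),0)$ is within $\zeta(\frac{k-1}2)^2-1$ of $1$. This is less than $\frac13$ for $k\ge10$. So $\beta(g_k,\chi)=L(g_k,\chi,k-1)$ by Lemma \ref{lem:nearest}, and likewise for $\varepsilon$.

As $|\alpha|=\sqrt p$, the Euler factors in \eqref{eq:interp} do not vanish at $(k,j)=(2,1)$. Hence $L_p(\varepsilon;2,1)\ne0$, and the quotient $L_p(\chi;k,s)/L_p(\varepsilon;k,s)$ is continuous near $(2,1)$. The points $(k,k-1)$ tend to $(2,1)$.

We evaluate the quotient at these points using \eqref{eq:interp}. The terms $C_k^\pm$, $\Omega_k^\pm$, $(k-2)!$ and $(2\pi i)^{k-2}$ cancel. Moreover $\alpha_k\to\alpha$ and $p^{k-2}\to0$, and $f^{k-2}\to1$ for both conductors. The first Euler factor tends to its value at $(2,1)$, whereas the second tends to $1$ rather than to $1-\chi(p)/\alpha$. Comparing with the value of the quotient at $(2,1)$ gives the result.
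\end{proof}

When $L(E,\chi,1)\ne0$, the last fraction in the theorem is $\sL(E,\chi)/\sL(E,\varepsilon)$, so Theorem \ref{intro:hida} follows.

\begin{remark}
Suppose that $\f_E$ is not a square, for example that $E$ is semistable. Then quadratic twists of either parity and of conductor prime to $p\f_E$ can have root number $+1$. By \cite{FH} one may therefore take $\varepsilon$ quadratic, in which case $\sL(E,\varepsilon)$ is given by the classical Birch--Swinnerton-Dyer formula.
\end{remark}

\section{Curves with complex multiplication}\label{s:cm}

In this section $E/\Q$ has complex multiplication by $\cO_K$, so that $K$ has class number one. Every CM curve over $\Q$ is isogenous to such a curve.

\begin{notation}\label{not:cm}
The following applies in this section only.

\smallskip
\begin{tabular}{ll}
$\omega,\ \Omega\cO_K$ & a minimal differential of $E$, and its period lattice.\\
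$\psi$ & the Hecke character of $E/K$.\\
$\chi,\ L$ & a character of $G_K$ of finite order, and the field $K(\chi)$.\\
$\f=(f)$ & a non-zero ideal divisible by the conductors of $\psi$ and $\chi$.\\
$F,\ \sigma_\fa$ & the ray class field modulo $\f$, and the Artin symbol.\\
$\Psi_r$ & the Hecke character $\fa\mapsto\psi(\fa)^r\chi(\sigma_\fa)$, for $r\ge1$, $r\equiv1\bmod12$.\\
$S$ & a finite set of primes containing those dividing\\
 & $6\,\mathrm{disc}(K)\cdot N\f\cdot|(\cO_K/\f)^\times|$.
\end{tabular}
\smallskip

\noindent We fix a normal basis generator $\theta$ of $F/K$ and put $\xi=\sum_\sigma\bar\chi(\sigma)\sigma(\theta)$. We regard $\xi$ either as an element of $L\otimes_KF$ or as a non-zero complex number. Finally, we set
$$
 x_r=\frac{L(\overline\Psi_r,r)}{\Omega^r\,\xi}.
$$
\end{notation}

As $\psi^{12}$ is unramified, all the $\Psi_r$ have the same conductor $\f_0$. It is not $(1)$, because $r$ is odd and $-1$ is a unit. For $r>1$ we have $L(\overline\Psi_r,r)=\sum_\fa\Psi_r(\fa)^{-1}$. This is a convergent Euler product, so it is non-zero, and
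\begin{equation}\label{eq:near1}
 |\Omega^r\xi\,x_r-1|\le\zeta_K(r/2)-1=O(2^{-r/2}).
\end{equation}

\subsection{The arithmetic ideals}

Let $r>1$, and let $\lambda$ be a prime of $L$ above a prime $\ell\notin S$. Write $\cO_\lambda$ for the completion of $\cO_L$, and put
$$
 U=(T_\ell E\otimes_{\cO_K\otimes\Z_\ell}\cO_\lambda)^{\otimes r}\otimes\chi,\qquad
 W=U\otimes\Q_\ell/\Z_\ell,\qquad T=\Hom_{\cO_\lambda}(U,\cO_\lambda(1)).
$$
Thus $U$ has rank one, and $\sigma_\fa$ acts on it by $\Psi_r(\fa)$. We write $\sha_\lambda(\Psi_r)$ for the Bloch--Kato Selmer group $H^1_f(K,W)$. It will turn out to be finite, so it is also the Tate--Shafarevich group of $W$.

The de Rham realisation of $h^1(E)^{\otimes r}\otimes\chi^{-1}$ has $\omega^{\otimes r}\otimes\xi$ as a basis of the last step of its filtration. The dual exponential map sends $\bigoplus_{v|\ell}H^1(K_v,T)$ onto a lattice $\lambda^{c_\lambda}\cdot\omega^{\otimes r}\otimes\xi$. The \emph{Tamagawa exponent} is the local quantity
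$$
 t_\lambda(\Psi_r)=c_\lambda+\sum_{v|\ell}\Bigl(\len H^0(K_v,W)-\ord_\lambda\bigl(1-\Psi_r(v)^{-1}\bigr)\Bigr),
$$
where lengths are taken over $\cO_\lambda$.

\begin{definition}
$\displaystyle\fb_r=\prod_{\lambda\nmid S}\lambda^{\len\sha_\lambda(\Psi_r)+t_\lambda(\Psi_r)}.$
\end{definition}

\subsection{Eisenstein numbers}

The facts in this subsection are classical, and are due to Damerell, Katz and Coates--Wiles; see \cite[Ch.~II]{dS}. We give the arguments because we need a height bound and the exact normalisation.

Identify $E(\C)$ with $\C/\Omega\cO_K$, so that $\omega=dz$. Let $\wp$ and $\zeta$ be the Weierstrass functions of this lattice. For $r\ge3$ put
$$
 E_r(z)=\sum_{w\in\Omega\cO_K}(z+w)^{-r}=\frac{(-1)^r}{(r-1)!}\,\wp^{(r-2)}(z).
$$
Let $E_1(z)$ be the value at $s=1$ of the continuation of $\sum_w(\bar z+\bar w)|z+w|^{-2s}$. It is periodic, and differs from $\zeta(z)$ by an $\R$-linear function.

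The point $P=\Omega/f$ generates $E[\f]$, is defined over $F$, and satisfies $P^{\sigma_\fa}=\psi(\fa)P$. The map $\psi$ is a bijection from the integral ideals in the ray class of $\fa$ to the integers congruent to $\psi(\fa)$ modulo $\f$. Therefore
\begin{equation}\label{eq:eis}
 \sum_{\sigma\in\Gal(F/K)}\bar\chi(\sigma)E_r(P^\sigma)=f^r\,\xi\,x_r\prod_{v|\f,\ v\nmid\f_0}\bigl(1-\Psi_r(v)^{-1}\bigr).
\end{equation}

For an odd integer $c>1$ with $c\equiv1\bmod\f$, put
$$
 H(z)=c^2\zeta(z)-c\,\zeta(cz)=c^2E_1(z)-cE_1(cz).
$$
This is minus the logarithmic derivative of the $c$-th division polynomial, so it lies in $\Q(E)$. Write $D=d/dz$. For odd $r\ge1$ and non-zero $Q\in E[\f]$ we have $cQ=Q$, and hence
\begin{equation}\label{eq:deriv}
 (D^{r-1}H)(Q)=(c^2-c^r)\,(r-1)!\,E_r(Q).
\end{equation}

\begin{lemma}\label{lem:height}
We have $x_r\in L$, and $h(x_r)=O(r\log r)$ as $r\to\infty$.
\end{lemma}

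\begin{proof}
By \eqref{eq:deriv}, $E_r(P)\in F$ and $E_r(P^\sigma)=\sigma(E_r(P))$. Write $E_r(P)=\sum a_\sigma\sigma(\theta)$ with $a_\sigma\in K$. The left-hand side of \eqref{eq:eis} is then $\xi\sum a_\sigma\chi(\sigma)$, so $x_r\in L$.

The differential equation for $\wp$ expresses $\wp^{(r-2)}$ as a polynomial of degree at most $r$, with integer coefficients, in $\wp$, $\wp'$ and one rational constant. So $d^r(r-1)!\,E_r(P)$ is an algebraic integer for some $d$ independent of $r$. The series for $E_r$ shows that all conjugates of $E_r(P)$ have absolute value $e^{O(r)}$. Hence $h(E_r(P))=O(r\log r)$. The other factors in \eqref{eq:eis} have height $O(r)$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $p\nmid6N\f$ split in $K$, and fix an embedding $\Qb\to\Qb_p$ that induces the prime $\p$ of $K$. Then
$$
 \lim_{\substack{r=1+m!\\ m\to\infty}}(r-1)!\,x_r=\Bigl(1-\frac{\Psi_1(\p)}p\Bigr)x_1 .
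$$
\end{lemma}

\begin{proof}
Take $c$ prime to $p$, and put $\pi=\psi(\p)$. Let $R$ be the completed ring of integers of $\Q_p^{\mathrm{nr}}$. The curve $E$ has good ordinary reduction at $p$, so over $R$ its formal group is the multiplicative group. Let $X$ be the corresponding parameter. Then $D=u\,(1+X)\frac d{dX}$ for some $u\in R^\times$, and the $p$-torsion of the formal group is $E[\p]$.

Let $Q$ generate $E[\f]$. Its reduction is not killed by $c$, so the expansion of $H$ around $Q$ lies in $R[[X]]$. It is therefore $\int_{\Z_p}(1+X)^t\,d\mu(t)$ for an $R$-valued measure $\mu$, and
$$
 (D^nH)(Q)=u^n\int_{\Z_p}t^n\,d\mu(t).
$$
Let $n=m!\to\infty$. Then $u^n\to1$, and $t^n$ tends uniformly to the indicator function of $\Z_p^\times$. So $(D^nH)(Q)$ tends to
$$
 \mu(\Z_p^\times)=H(Q)-\frac1p\sum_{Q'\in E[\p]}H(Q+Q')=H(Q)-\frac\pi p\,H(\pi Q).
$$
The last step uses the identity $\sum_{Q'}H(z+Q')=\pi H(\pi z)$. Its two sides are odd elliptic functions with the same simple poles and the same residues.

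Since $c^r\to c$, we deduce from \eqref{eq:deriv} that
$$
 (r-1)!\,E_r(Q)\longrightarrow E_1(Q)-\frac\pi p\,E_1(Q^{\sigma_\p}).
$$
Take $Q=P^\sigma$, multiply by $\bar\chi(\sigma)$ and sum over $\sigma$. The limit is $1-\pi\chi(\sigma_\p)/p$ times the left-hand side of \eqref{eq:eis} for $r=1$. On the right-hand side of \eqref{eq:eis} we have $f^r\to f$ and $\Psi_r(v)\to\Psi_1(v)\ne1$. The lemma follows.
\end{proof}

\subsection{Tate--Shafarevich groups}

The next proposition is the Bloch--Kato formula for $\Psi_r$ away from $S$. Results of this kind go back to Guo \cite{Guo} and Han \cite{Han}, and the deduction is the standard one, as in \cite{BF}. We include it because we need a set $S$ that does not depend on $r$.

\begin{proposition}\label{prop:ideal}
For $r>1$, the groups $\sha_\lambda(\Psi_r)$ are finite and $\fb_r=x_r\,\cO_L[1/S]$.
\end{proposition}

\begin{proof}
Fix $\lambda\mid\ell$ with $\ell\notin S$. At a prime $v\mid\f_0$, inertia acts on $U$ by a non-trivial character of order prime to $\ell$. It therefore acts non-trivially on $T/\lambda T$ and on $W[\lambda]$. As $\f_0\ne(1)$, this has three consequences:
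\begin{enumerate}
\item[(a)] the local cohomology of $T$ and of $W$ vanishes at every $v\mid\f_0$;
\item[(b)] $H^0(K,T/\lambda T)=H^0(K,W)=0$;
\item[(c)] $N\fa\not\equiv\Psi_r(\fa)\bmod\lambda$ for some ideal $\fa$ prime to $6\ell\f$.
\end{enumerate}

Let $K_\infty/K$ be the $\Z_\ell^2$-extension, and $\Lambda=\cO_\lambda[[\Gal(K_\infty/K)]]$. Write $H^i$ for $H^i(\cO_K[1/\ell\f_0],T)$, and $\mathbf H^i$ for the corresponding Iwasawa cohomology over $K_\infty$. Twisting the elliptic units of modulus $\ell^\infty\f_0$ by a basis of $T(-1)$ gives a class $\mathbf z$, as in \cite[\S15]{Kato}. A priori it has denominator $N\fa-\sigma_\fa$, but by (c) it lies in $\mathbf H^1$. Let $z\in H^1$ be its image. We use two theorems.

\smallskip
\emph{The main conjecture} (Rubin \cite{Rub}; in the generality needed here, Johnson-Leung and Kings \cite[\S5]{JLK}). The modules $\mathbf H^2$ and $\mathbf H^1/\Lambda\mathbf z$ are torsion, and
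$$
 \chr_\Lambda\mathbf H^2=\chr_\Lambda(\mathbf H^1/\Lambda\mathbf z).
$$
It is stated there for characters of finite order. Our $T(-1)$ is the product of such a character, of order prime to $\ell$, and a character of $\Gal(K_\infty/K)$. Twisting by the latter does not affect the statement.

\smallskip
\emph{The reciprocity law} (Kato \cite[Prop.~15.9]{Kato}). The dual exponential of $z$ is the de Rham class whose period is $L(\overline\Psi_r,r)$ with the Euler factors at $\ell$ removed. The period of $\omega^{\otimes r}\otimes\xi$ is $\Omega^r\xi$, so up to a unit of $\cO_\lambda$,
\begin{equation}\label{eq:erl}
 \exp^*(z)=x_r\prod_{v|\ell}\bigl(1-\Psi_r(v)^{-1}\bigr)\cdot\omega^{\otimes r}\otimes\xi .
\end{equation}
In particular $z\ne0$.

\smallskip
We first descend from $K_\infty$ to $K$. By (b) and the global Euler characteristic formula, the $\mathbf H^i$ are computed by a complex $\Lambda^{a+1}\to\Lambda^a$ in degrees $1$ and $2$. Its base change to $\cO_\lambda$ computes the $H^i$. Let $\mathbf m\in\Lambda^{a+1}$ be the vector of signed maximal minors of the differential, which is non-zero as $\mathbf H^2$ is torsion. Let $\delta$ be the greatest common divisor of its entries. Since $\Lambda$ is a unique factorisation domain, $\mathbf H^1=\Lambda\cdot\mathbf m/\delta$ and $\chr\mathbf H^2=(\delta)$. So the main conjecture says that $\mathbf z$ is a unit multiple of $\mathbf m$.

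It follows that $z$ is a unit multiple of the vector of maximal minors over $\cO_\lambda$. As $z\ne0$, the module $H^1$ is free of rank one, $H^2$ is finite, and
\begin{equation}\label{eq:index}
 \len(H^1/\cO_\lambda z)=\len H^2 .
\end{equation}

Now put $H_s=\bigoplus_{v|\ell}H^1(K_v,T)/H^1_f(K_v,T)$. At $v\mid\ell$ the representation $U$ is crystalline, and its Frobenius eigenvalues have weight $-r\ne0,-2$. So $\exp^*$ maps $H_s$ isomorphically onto $\lambda^{c_\lambda}\cdot\omega^{\otimes r}\otimes\xi$. By \eqref{eq:erl}, the map $H^1\to H_s$ is injective. In view of (a) and (b), Poitou--Tate duality gives an exact sequence
$$
 0\to H^1\to H_s\to\sha_\lambda(\Psi_r)^\vee\to H^2\to\bigoplus_{v|\ell}H^0(K_v,W)^\vee\to0 .
$$
Hence $\sha_\lambda(\Psi_r)$ is finite. Together with \eqref{eq:index}, the sequence shows that
$$
 \len(H_s/\cO_\lambda z)=\len\sha_\lambda(\Psi_r)+\sum_{v|\ell}\len H^0(K_v,W).
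$$
By \eqref{eq:erl}, the left-hand side is $\ord_\lambda x_r+\sum_{v|\ell}\ord_\lambda(1-\Psi_r(v)^{-1})-c_\lambda$. Thus $\ord_\lambda x_r=\len\sha_\lambda(\Psi_r)+t_\lambda(\Psi_r)$, as required.
\end{proof}

\subsection{Choosing the generator}

The ideal $\fb_r$ is not discrete, since we have inverted $S$, and so Lemma \ref{lem:nearest} does not apply. Its place is taken by Baker's theorem on linear forms in logarithms \cite{BW}, in the following form. If $\Gamma\subset\Qb^\times$ is a finitely generated group, then there is a constant $C>0$ such that
\begin{equation}\label{eq:baker}
 |u-1|\ge(2+h(u))^{-C}\qquad\text{for all }u\in\Gamma,\ u\ne1 .
\end{equation}
Indeed, $u$ is a product of fixed generators with exponents $O(1+h(u))$, and Baker's lower bound is a fixed negative power of the largest exponent.

\begin{theorem}\label{thm:cm}
Let $E$, $\chi$ and $S$ be as in Notation \ref{not:cm}.
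\begin{enumerate}
\item For all large $r\equiv1\bmod12$, the $\cO_L[1/S]$-ideal $\fb_r$ has a generator $b$ with
$$
 |\Omega^r\xi\,b-1|\le2^{-r/3}.
$$
Exactly one of these generators, $b_r$, has least height.
\item For every prime $\p$ of $K$ above a split prime $p\nmid6N\f$, we have in $L\otimes_KK_\p$
$$
 \frac{L(\overline{\psi\chi},1)}{\Omega\,\xi}
 =\Bigl(1-\frac{\psi\chi(\p)}{p}\Bigr)^{-1}\lim_{\substack{r=1+m!\\ m\to\infty}}(r-1)!\,b_r .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:ideal} and \eqref{eq:near1}, $x_r$ is such a generator when $r$ is large. Let $b\ne x_r$ be another one. Then $u=b/x_r$ lies in the finitely generated group $\cO_L[1/S]^\times$, which does not depend on $r$. Moreover $|u-1|\le4\cdot2^{-r/3}$. By \eqref{eq:baker},
$$
 2+h(u)\ge(2^{r/3}/4)^{1/C}.
$$
On the other hand, $h(x_r)=O(r\log r)$ by Lemma \ref{lem:height}. So for all $r$ beyond a bound that is independent of $b$,
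$$
 h(b)\ge h(u)-h(x_r)>h(x_r).
$$
Hence $b_r$ exists and equals $x_r$.

(2) Apply Lemma \ref{lem:limit} to each embedding $\Qb\to\Qb_p$ that induces $\p$. The factor $1-\psi\chi(\p)/p$ is non-zero, because $|\psi\chi(\p)|=\sqrt p$.
\end{proof}

\begin{corollary}\label{cor:artin}
Let $\rho$ be an Artin representation over $\Q$ with $\rho|_{G_K}=\chi_1\oplus\dots\oplus\chi_d$ for one-dimensional $\chi_i$. Let $\xi_i$ be the resolvent of $\chi_i$, and let $B_i$ be the right-hand side of Theorem \ref{thm:cm}(2) for $\chi_i$. Then $B_i\in K(\chi_i)$, and
$$
 L(E,\rho,1)=\Omega^d\prod_{i=1}^d\xi_iB_i .
$$
\end{corollary}

\begin{proof}
The Tate module of $E$ is induced from $G_K$, so $L(E,\rho,s)=\prod_iL(\overline{\psi\chi_i},s)$. Now apply Theorem \ref{thm:cm} and Lemma \ref{lem:height}.
\end{proof}

\begin{remark}
Let $F'/K$ be abelian, with $L(E/F',1)\ne0$. The Birch--Swinnerton-Dyer formula holds for $E/F'$ by \cite[Cor.~1]{BF}. So Theorem \ref{thm:cm}, applied to the characters of $F'/K$ and their conjugates under $\Gal(K/\Q)$, computes the full order of $\sha_{E/F'}$. This includes its part at the primes in $S$, although no Selmer group at those primes has been used.
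\end{remark}

\section{Systems of units}\label{s:units}

The conjectural congruences between the values $L^*(E,\rho,n)$ say that their zeta elements come from one zeta element over an Iwasawa algebra \cite[Conj.~2.3.2]{FK}. Two families of generators of the lattices $\Delta_\cO(M_n)$ with this property, both defined over the fields $\Q(\rho)$, differ by a family of the following kind.

\begin{definition}
Let $I$ be a set of positive integers. A \emph{unit system on $I$} assigns a unit $u(\rho,n)$ of $\Q(\rho)$ to every Artin representation $\rho$ and every $n\in I$, subject to the following condition. For every prime $p$, every embedding $\Qb\to\Qb_p$ and every finite Galois extension $F/\Q$, there is a unit $\nu$ of $\Z_p[[\Gal(F(\mu_{p^\infty})/\Q)]]$ such that
$$
 u(\rho,n)=\det\bigl((\rho\otimes\kappa^{n-1})(\nu)\bigr)
$$
for all $n\in I$ and all $\rho$ that factor through $\Gal(F(\mu_{p^\infty})/\Q)$.
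\end{definition}

\begin{theorem}\label{thm:units}
Let $q\ge5$ be prime.
\begin{enumerate}
\item For every Dirichlet character $\chi$ of order $q$, there is a unit system on $\{1\}$ for which $u(\chi,1)$ has infinite order.
\item For every unit system on $\Z_{\ge1}$ and every Dirichlet character $\chi$, we have $u(\chi,n)=\pm1$. The sign depends only on the system and on $(-1)^n\chi(-1)$.
\item For every irreducible $\rho$ with dihedral image of order $2q$, there is a unit system on $\Z_{\ge1}$ for which $u(\rho,1)$ has infinite order.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use a standard unit in group rings; see \cite{Hoe}. If $g$ has odd order, then each of $g$ and $g^2$ is an odd power of the other. So $1+g$ and $1+g^2$ divide one another in $\Z[\langle g\rangle]$. They are not zero divisors, and hence
$$
 \nu_g=\frac{(1+g^2)(1+g^{-2})}{(1+g)(1+g^{-1})}
$$
is a well-defined unit, compatible with passing to quotients.

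Choose $g\in G_\Q$ that generates a pro-$q$ group and has $\chi(g)\ne1$. Then $\nu_g$ defines compatible units in $\Z[\Gal(F/\Q)]$ for all finite Galois $F/\Q$. So $u(\rho,1)=\det\rho(\nu_g)$ is a unit system on $\{1\}$. With $\eta=\chi(g)$, we have
$$
 u(\chi,1)=|1+\eta^2|^2/|1+\eta|^2 .
$$
This is a positive real number. It is not $1$, because $\eta^2\ne\eta^{\pm1}$ when $q\ge5$.

(2) Fix $p$ and a character $\chi'$ of conductor prime to $p$. Divide the continuous characters $\phi$ of $\Gal(\Q(\mu_{p^\infty})/\Q)=\Z_p^\times$ into classes according to their restriction to the torsion subgroup. Each class contains infinitely many $\kappa^{n-1}$, all with $n$ of the same parity. On each class, the function $\phi\mapsto(\chi'\phi)(\nu)$ is given by a power series with integral coefficients. By Weierstrass preparation, it is constant as soon as it takes some value infinitely often.

Take first $\chi'=1$ and $p=3$. Since $u(1,n)\in\Z^\times$, we find that $u(1,n)$ depends only on the parity of $n$.

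We now use induction on the number of primes dividing the conductor. Write $\chi=\chi'\chi_p$, where $\chi_p$ has $p$-power conductor and $\chi'$ is unramified at $p$. Consider the $n'$ for which $\kappa^{n'-1}$ lies in the class of $\chi_p\kappa^{n-1}$. They all satisfy $(-1)^{n'}\chi'(-1)=(-1)^n\chi(-1)$, so by induction $u(\chi',n')$ is the same sign for all of them. The power series is therefore constant, and $u(\chi,n)$ equals this sign.

(3) Choose $g$ as in (1), but inside the closed commutator subgroup of $G_\Q$ and with $\rho(g)$ of order $q$. This is possible because the rotations form the commutator subgroup of the dihedral group. Then $\kappa(g)=1$ for every $p$, so $u(\rho',n)=\det\rho'(\nu_g)$ is a unit system on $\Z_{\ge1}$. If $\eta^{\pm1}$ are the eigenvalues of $\rho(g)$, then $u(\rho,1)=|1+\eta^2|^4/|1+\eta|^4$, which has infinite order.
\end{proof}

\begin{remark}
The units $u(\rho)=\det\rho(\nu_g)$ are totally positive, multiplicative in $\rho$, Galois equivariant, and unchanged on passing to the dual. In particular $u(\rho)=1$ when $\rho$ has rational character. So multiplying by them preserves all six properties (C1)--(C6) in \cite[Conj.~4]{DEW}. Those properties therefore do not characterise $\sL(E,\rho)$, even together with the exact ideals and all congruences between Artin twists at $s=1$.
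\end{remark}

\end{document}
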